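\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\gldim}{\mathsf{gldim}}
\newcommand{\sHom}{\underline{\mathsf{Hom}}}
\newcommand{\dom}[1]{#1\text{-}\mathsf{domdim}_A\,}
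\newcommand{\codom}[1]{#1\text{-}\mathsf{codomdim}_A\,}
\newcommand{\lp}{{}^{\perp}}

\begin{document}

\title[The tilting characterisation of relative Auslander pairs]{A short proof of the tilting characterisation\\ of relative Auslander pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Psaroudakis showed that a relative Auslander pair is recognised by a unique tilting-cotilting module of large relative dominant and codominant dimension. We give a short, self-contained proof. Both implications follow from the adjunction between relative cosyzygies and relative syzygies, and the only other tool is dimension shifting. The same argument characterises relative Auslander--Gorenstein pairs, which answers a question of Cruz and Psaroudakis.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Auslander \cite{Au} identified the algebras satisfying $\gldim A\leq 2\leq\mathsf{domdim}\,A$ as the endomorphism algebras of additive generators of module categories. Replacing $2$ by a larger integer leads to Iyama's higher Auslander algebras \cite{I}. Bounding only the self-injective dimension leads to the minimal Auslander--Gorenstein algebras of Iyama and Solberg \cite{IS}.

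Each of these classes can be detected by a tilting module. For Auslander algebras this is due to Crawley-Boevey and Sauter \cite{CBS}, and the other cases were treated in \cite{NRTZ,PS}. Adachi and Tsukamoto \cite{AT} then allowed an injective module of projective dimension at most one to play the role of the projective-injective module. Cruz and Psaroudakis \cite{CP} allowed any self-orthogonal module $Q$ of suitably bounded projective and injective dimension. They call $(A,Q)$ a relative $n$-Auslander pair if $\gldim A\leq n\leq\dom{Q}A$, where the right-hand side is the relative dominant dimension of \cite{Cr}. Such pairs and their Gorenstein analogues are studied further in \cite{CP2}.

Our aim is to give an elementary proof of the following result, which appears below as Theorem~\ref{main}.

\begin{thmintro}
Let $A$ be a finite-dimensional algebra, let $0\leq d\leq n$, and let $Q$ be a self-orthogonal $A$-module with $\pd Q\leq d$ and $\id Q\leq n-d$. Consider the following conditions on a module $T$:
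\[
\mathrm{(i)}\ \ \dom{Q}T\geq n-d,\qquad
\mathrm{(ii)}\ \ \codom{Q}T\geq d,\qquad
\mathrm{(iii)}\ \ T^\perp=\widehat{\add T}.
\]
\begin{enumerate}[\rm(1)]
\item $(A,Q)$ is a relative $n$-Auslander pair if and only if some $d$-tilting and $(n-d)$-cotilting module satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\item $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair if and only if some $d$-tilting and $(n-d)$-cotilting module satisfies {\rm(i)} and {\rm(ii)}.
\end{enumerate}
In either case there is exactly one such basic module, up to isomorphism.
\end{thmintro}

Part (1) is the main theorem of Cruz and Psaroudakis \cite[Theorem 6.6]{CP}. Of part (2), they prove the ``only if'' direction \cite[Proposition 6.4]{CP}. They prove the converse when $n=2d$ and $Q$ has projective or injective dimension at most one \cite[Theorems 4.3 and 4.4]{CP}, and ask about the general case at the end of their Section~6. We know of no earlier answer.

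The difficulty lies in condition (ii). The candidate for $T$ is $Q\oplus\Sigma^dA$, where $\Sigma$ takes the cokernel of a left $\add Q$-approximation, whereas (ii) concerns right approximations. In \cite{CP}, the passage between the two sides uses the left-right symmetry of faithful dimension and results of \cite{Cr} on relative dominant dimension in exact sequences. The proof there also relies on the correspondence between tilting modules and cotorsion pairs, and on counting the summands of a tilting module.

We replace all of this by one equivalence, valid for arbitrary modules $Q$ and $M$:
\[
\codom{Q}M\geq t\iff
\text{every map $\Sigma^jA\to M$ with $0\leq j<t$ factors through $\add Q$.}
\]
Read from right to left, it gives (ii) for $Q\oplus\Sigma^dA$. Read from left to right, it shows that a tilting module satisfying (i) and (ii) has the same additive closure as $Q\oplus\Sigma^dA$, which gives the converse and the uniqueness together. Applied with a tilting module in place of $Q$, it also yields the little tilting theory that we need.

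Several ingredients are known. The equivalence comes from the adjunction between suspension and loop functors on a stable category, for which see Beligiannis \cite{Be} and Beligiannis--Reiten \cite[Chapter II]{BR}. The module $Q\oplus\Sigma^dA$, and the dimension shifts showing that it is tilting, are taken from \cite[Proposition 3.5(1)]{AT} and \cite[Section 6]{CP}; related constructions appear in \cite{PS,MS}. The argument closest to our converse is \cite[Proposition 3.5(2)]{AT}. It also factors maps from cosyzygies of $A$ through $\add Q$, but does so by an estimate that needs $\pd Q\leq1$. What we add is the use of the adjunction to obtain these factorisations for every $Q$, and to obtain (ii) from them. We reprove the known ingredients, so no result from these papers is assumed.

Section~\ref{prelim} contains the definitions and two standard lemmas. In Section~\ref{stable} we establish the equivalence above, and in Section~\ref{pairs} we deduce the theorem.

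\section{Preliminaries}\label{prelim}

We fix a finite-dimensional algebra $A$ over a field $k$ and put $D=\Hom_k(-,k)$. Modules are finitely generated left $A$-modules, and $\Hom$, $\Ext$, $\pd$ and $\id$ are taken over $A$. For a module $T$, the class $\add T$ consists of the summands of finite direct sums of copies of $T$, and $\widehat{\add T}$ consists of the modules $M$ admitting an exact sequence $0\to T_r\to\cdots\to T_0\to M\to0$ with all $T_l\in\add T$. We set
\[
T^\perp=\{M\mid\Ext^{i}(T,M)=0\ \ \forall i>0\},\qquad
\lp T=\{M\mid\Ext^{i}(M,T)=0\ \ \forall i>0\},
\]
and call $T$ \textbf{self-orthogonal} if $T\in T^\perp$.

A self-orthogonal module $T$ is \textbf{tilting} if $\pd T<\infty$ and there is an exact sequence $0\to A\to T^0\to\cdots\to T^s\to0$ with all $T^j\in\add T$. It is \textbf{$d$-tilting} if moreover $\pd T\leq d$. Dually, a self-orthogonal module $T$ is \textbf{$e$-cotilting} if $\id T\leq e$ and $DA\in\widehat{\add T}$.

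\begin{Def}[\cite{Cr,CP}]\label{def}
Let $Q$, $X$ and $M$ be modules and let $t\geq0$.
\begin{enumerate}[(a)]
\item We write $\dom{Q}X\geq t$ if there is an exact sequence $0\to X\to Q^0\to\cdots\to Q^{t-1}$ with all $Q^j\in\add Q$ for which
\[
\Hom(Q^{t-1},Q)\to\cdots\to\Hom(Q^0,Q)\to\Hom(X,Q)\to0
\]
is exact. Dually, $\codom{Q}M\geq t$ means that there is an exact sequence $Q_{t-1}\to\cdots\to Q_0\to M\to0$ with all $Q_j\in\add Q$ that stays exact under $\Hom(Q,-)$. Both conditions are empty for $t=0$.
\item For self-orthogonal $Q$, the pair $(A,Q)$ is a \textbf{relative $n$-Auslander--Gorenstein pair} if $\id A\leq n$, $\pd DA\leq n$ and $\dom{Q}A\geq n$. It is a \textbf{relative $n$-Auslander pair} if in addition $\gldim A<\infty$.
\end{enumerate}
\end{Def}

If $M\neq0$ has finite projective dimension $p$, then $\Ext^p(M,-)$ is right exact and nonzero, so $\Ext^p(M,A)\neq0$. Hence
\begin{equation}\label{findim}
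\pd M<\infty\quad\Longrightarrow\quad\pd M\leq\id A.
\end{equation}
In particular, the relative $n$-Auslander pairs are those with $\gldim A\leq n\leq\dom{Q}A$.

A \textbf{left $\add Q$-approximation} of $X$ is a map $X\to Q'$ with $Q'\in\add Q$ through which every map $X\to Q$ factors. A basis of $\Hom(X,Q)$ provides one. Right approximations are defined dually. We write $\Sigma X$ for the cokernel of a left $\add Q$-approximation of $X$, and $\Omega M$ for the kernel of a right $\add Q$-approximation of $M$. In the iterates $\Sigma^jX$ and $\Omega^jM$, the approximation at each step is arbitrary and need not be minimal.

Breaking up the sequences in Definition~\ref{def}(a), we see that $\dom{Q}X\geq t$ if and only if, for some choice, the left approximations of $X,\Sigma X,\dots,\Sigma^{t-1}X$ are injective. Likewise, $\codom{Q}M\geq t$ if and only if, for some choice, the right approximations of $M,\Omega M,\dots,\Omega^{t-1}M$ are surjective.

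The first of the two lemmas is dimension shifting.

\begin{Lemma}\label{shift}
Let $0\to L\to E_1\to\cdots\to E_t\to N\to0$ be exact, where $t\geq0$. Let $W$ be a module and let $i\geq1$.
\begin{enumerate}[\rm(a)]
\item If $\Ext^r(W,E_l)=0$ for all $r\geq i$ and all $l$, then $\Ext^i(W,N)\cong\Ext^{i+t}(W,L)$.
\item If $\Ext^r(E_l,W)=0$ for all $r\geq i$ and all $l$, then $\Ext^i(L,W)\cong\Ext^{i+t}(N,W)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Cut the sequence into short exact sequences and compose the connecting isomorphisms.
\end{proof}

\begin{Lemma}\label{perp}
Let $Q$ be self-orthogonal. If $X\in\lp Q$ has an injective left $\add Q$-approximation, then its cokernel lies in $\lp Q$. If $M\in Q^\perp$ has a surjective right $\add Q$-approximation, then its kernel lies in $Q^\perp$.
\end{Lemma}

\begin{proof}
Apply $\Hom(-,Q)$ to $0\to X\to Q'\to\Sigma X\to0$. The approximation property gives $\Ext^1(\Sigma X,Q)=0$, and $\Ext^{i+1}(\Sigma X,Q)\cong\Ext^i(X,Q)=0$ for $i>0$. The second claim is dual.
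\end{proof}

\section{Relative dominant dimension and stable homomorphisms}\label{stable}

In this section $Q$ is an arbitrary module. Let $\sHom(X,M)$ be the quotient of $\Hom(X,M)$ by the maps that factor through a module in $\add Q$. A map $X\to M$ has such a factorisation if and only if it factors through a given left approximation of $X$, and also if and only if it factors through a given right approximation of $M$.

We begin with the adjunction mentioned in the introduction.

\begin{Lemma}[see \cite{Be,BR}]\label{adjunction}
For all modules $X$ and $M$, and all choices of approximations,
\[
\sHom(\Sigma X,M)\cong\sHom(X,\Omega M).
\]
\end{Lemma}

\begin{proof}
Write the defining sequences as
\[
X\xrightarrow{\ a\ }Q'\xrightarrow{\ p\ }\Sigma X\to0,
\qquad
0\to\Omega M\xrightarrow{\ \iota\ }Q''\xrightarrow{\ b\ }M,
\]
and let $H=\{h\colon Q'\to Q''\mid bha=0\}$. Each $h\in H$ determines maps $f\colon\Sigma X\to M$ and $g\colon X\to\Omega M$ by $fp=bh$ and $\iota g=ha$. Every $f$ arises in this way, because $fp$ lifts along $b$. Every $g$ arises, because $\iota g$ extends along $a$. So $H$ maps linearly onto both stable Hom spaces.

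Now $f=bs$ for some $s$ if and only if $h=sp+\iota r$ for some $s$ and $r$, and this holds if and only if $g=ra$ for some $r$. Thus the two surjections have the same kernel.
\end{proof}

\begin{Prop}\label{criterion}
Let $X$ and $M$ be modules and let $t\geq0$. For every choice of approximations, the three conditions in {\rm(a)} are equivalent, and so are the three conditions in {\rm(b)}.
\begin{enumerate}[\rm(a)]
\item $\codom{Q}M\geq t$; the right approximation of $\Omega^jM$ is surjective for $0\leq j<t$; $\sHom(\Sigma^jA,M)=0$ for $0\leq j<t$.
\item $\dom{Q}X\geq t$; the left approximation of $\Sigma^jX$ is injective for $0\leq j<t$; $\sHom(X,\Omega^jDA)=0$ for $0\leq j<t$.
\end{enumerate}
In particular, both classes of modules contain $Q$ and are closed under finite direct sums and direct summands.
\end{Prop}

\begin{proof}
Lemma~\ref{adjunction}, used $j$ times, gives
\[
\sHom(\Sigma^jA,M)\cong\sHom(A,\Omega^jM).
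\]
The right-hand side vanishes exactly when every map $A\to\Omega^jM$ lifts to the right approximation of $\Omega^jM$, that is, when this approximation is surjective. So the last two conditions in (a) are equivalent for all choices. The third does not involve the right approximations, so the second holds for every choice once it holds for some choice. This is the first condition. Part (b) is dual, and the final claim is clear from the third conditions.
\end{proof}

Taking a tilting module for $Q$, we recover the following classical facts (see \cite{Mi,AR}).

\begin{Cor}\label{tilting}
Let $T$ be a tilting module. Then $\dom{T}A=\infty$. If $M\in T^\perp$ has finite projective dimension, then $M\in\widehat{\add T}$; if also $M\in\lp T$, then $M\in\add T$.
\end{Cor}

\begin{proof}
Cut a sequence $0\to A\to T^0\to\cdots\to T^s\to0$, continued by zeros, into short exact sequences $0\to C_j\to T^j\to C_{j+1}\to0$ with $C_0=A$. For $N\in T^\perp$, Lemma~\ref{shift}(b) gives $\Ext^1(C_{j+1},N)\cong\Ext^{1+s}(C_{j+1+s},N)=0$. Hence every map $C_j\to N$ extends to $T^j$.

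For $N=T$, this says that the maps $C_j\to T^j$ are left $\add T$-approximations, so $\dom{T}A=\infty$. For $N=M$, Proposition~\ref{criterion}(a) then gives $\codom{T}M=\infty$. So there are exact sequences $0\to M_{j+1}\to T_j\to M_j\to0$ with $M_0=M$ and $T_j\in\add T$, in which all $M_j\in T^\perp$ by Lemma~\ref{perp}.

Choose $p\geq\pd M$. By Lemma~\ref{shift}(b),
\[
\Ext^1(M_p,M_{p+1})\cong\Ext^{p+1}(M,M_{p+1})=0.
\]
Thus $M_p\in\add T$ and $M\in\widehat{\add T}$. If $M\in\lp T$, then Lemma~\ref{shift}(a) gives $\Ext^1(M,M_1)\cong\Ext^{p+1}(M,M_{p+1})=0$, so $M$ is a summand of $T_0$.
\end{proof}

\begin{Remark}
For $M=DA$, the third condition in Proposition~\ref{criterion}(a) says that the left approximations of $A,\dots,\Sigma^{t-1}A$ are injective. This gives the symmetry $\dom{Q}A=\codom{Q}DA$ of Buan and Solberg \cite[Proposition 2.2]{BS}, which we shall not need. It is usually derived from a description of relative dominant dimension over the endomorphism algebra of $Q$, as in \cite[Section 2]{MS} and \cite[Section 3.1]{Cr}.
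\end{Remark}

\section{Relative Auslander--Gorenstein pairs}\label{pairs}

From now on $0\leq d\leq n$, $e=n-d$, and $Q$ is a self-orthogonal module with $\pd Q\leq d$ and $\id Q\leq e$. Conditions (i), (ii) and (iii) are those of the introduction. They depend only on $\add T$, by Proposition~\ref{criterion}.

Put $X_0=A$, choose left $\add Q$-approximations $a_j\colon X_j\to Q^j$ with cokernels $X_{j+1}$, and set
\[
U=Q\oplus X_d.
\]
Thus $X_j=\Sigma^jA$. Whenever $a_0,\dots,a_{d-1}$ are injective, we have an exact sequence
\begin{equation}\label{cores}
0\to A\to Q^0\to\cdots\to Q^{d-1}\to X_d\to0.
\end{equation}
In that case $\pd X_d<\infty$, and Lemma~\ref{shift}(a) gives
\begin{gather}
\Ext^{e+1}(-,X_d)\cong\Ext^{n+1}(-,A),\label{inj}\\
\Ext^i(W,X_d)\cong\Ext^{i+d}(W,A)=0
\quad\text{if $i>0$, $W\in\lp Q$ and $\pd W\leq d$.}\label{orth}
\end{gather}

We first show that $U$ has the required properties.

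\begin{Prop}\label{existence}
If $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair, then $U$ is $d$-tilting and $e$-cotilting and satisfies {\rm(i)} and {\rm(ii)}.
\end{Prop}

\begin{proof}
By Proposition~\ref{criterion}(b), the maps $a_0,\dots,a_{n-1}$ are injective. Hence $\dom{Q}X_d\geq e$, which gives (i), and $X_0,\dots,X_n\in\lp Q$ by Lemma~\ref{perp}. The module $X_n$ has finite projective dimension, so $\pd X_n\leq n$ by \eqref{findim}. For $j\leq d$, Lemma~\ref{shift}(b) now gives
\[
\Ext^{d+1}(X_j,-)\cong\Ext^{d+1+n-j}(X_n,-)=0.
\]
So \eqref{orth} applies to each of $Q,X_0,\dots,X_d$, and all these modules lie in $\lp U$.

In particular $U$ is self-orthogonal, and so it is $d$-tilting by \eqref{cores}. For $j<d$ we have $\Ext^1(X_{j+1},U)=0$, so every map $X_j\to U$ extends to $Q^j$. By Proposition~\ref{criterion}(a), this is (ii). Finally, $\id U\leq e$ by \eqref{inj}, and $DA\in\widehat{\add U}$ by Corollary~\ref{tilting}. Thus $U$ is $e$-cotilting.
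\end{proof}

The next result shows that $U$ is the only candidate. It makes no assumption on $A$.

\begin{Prop}\label{uniqueness}
If a $d$-tilting module $T$ satisfies {\rm(i)} and {\rm(ii)}, then $\dom{Q}A\geq n$ and $\add T=\add U$.
\end{Prop}

\begin{proof}
Shifting along the sequences given by (i) and (ii), we find for $i>0$ that
\[
\Ext^i(T,Q)\cong\Ext^{i+e}(\Sigma^eT,Q)=0,
\qquad
\Ext^i(Q,T)\cong\Ext^{i+d}(Q,\Omega^dT)=0.
\]
Hence $Q\in\add T$ by Corollary~\ref{tilting}.

By (ii) and Proposition~\ref{criterion}(a), every map $X_j\to T$ with $j<d$ factors through $a_j$. So $a_0,\dots,a_{d-1}$ are also left $\add T$-approximations. Since $\dom{T}A=\infty$, Proposition~\ref{criterion}(b) and Lemma~\ref{perp}, applied with $T$ in place of $Q$, show that these maps are injective and that $X_d\in\lp T$. Also $X_d\in T^\perp$, by \eqref{orth} with $W=T$. Corollary~\ref{tilting} gives $X_d\in\add T$.

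Now (i) implies $\dom{Q}X_d\geq e$, so $a_d,\dots,a_{n-1}$ are injective as well, and $\dom{Q}A\geq n$. Since $U\in\add T$, the sequence \eqref{cores} shows that $U$ is tilting, and $T\in U^\perp\cap\lp U$. Therefore $T\in\add U$ by Corollary~\ref{tilting}.
\end{proof}

The two propositions give the main result.

\begin{Theorem}\label{main}
Let $0\leq d\leq n$ and let $Q$ be self-orthogonal with $\pd Q\leq d$ and $\id Q\leq n-d$. Then $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair if and only if there is a basic $d$-tilting and $(n-d)$-cotilting module $T$ with
\[
\dom{Q}T\geq n-d\qquad\text{and}\qquad\codom{Q}T\geq d.
\]
In this case $T$ is unique up to isomorphism, and $(A,Q)$ is a relative $n$-Auslander pair if and only if $T^\perp=\widehat{\add T}$.
\end{Theorem}

\begin{proof}
Given a relative $n$-Auslander--Gorenstein pair, take the basic module $T$ with $\add T=\add U$ and apply Proposition~\ref{existence}.

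Conversely, suppose that $T$ exists. By Proposition~\ref{uniqueness}, $\dom{Q}A\geq n$ and $\add T=\add U$. The latter determines the basic module $T$. It also gives $\id X_d\leq e$, so $\id A\leq n$ by \eqref{inj}. As $DA\in\widehat{\add T}$ has finite projective dimension, $\pd DA\leq n$ by \eqref{findim}. So $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair.

It remains to show that $\gldim A<\infty$ if and only if $T^\perp=\widehat{\add T}$. By Lemma~\ref{shift}(a), every module in $\widehat{\add T}$ lies in $T^\perp$ and has injective dimension at most $e$. If $\gldim A<\infty$, then $T^\perp\subseteq\widehat{\add T}$ by Corollary~\ref{tilting}. Suppose instead that $T^\perp=\widehat{\add T}$. For any module $M$, take an exact sequence $0\to M\to I^0\to\cdots\to I^{d-1}\to N\to0$ with all $I^j$ injective. Then $\Ext^i(T,N)\cong\Ext^{i+d}(T,M)=0$ for $i>0$. Hence $N\in\widehat{\add T}$, so $\id N\leq e$ and $\id M\leq n$. Thus $\gldim A\leq n$.
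\end{proof}

We end with an example which shows why (ii) cannot be read off from \eqref{cores} directly.

\begin{Example}
Suppose that $\id A=\pd DA=n\geq1$, and take $d=n$ and $Q=DA$. Then $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair, \eqref{cores} is an injective resolution of $A$, and $\add U=\add DA$. Since $\Ext^n(DA,A)\neq0$, this resolution does not stay exact under $\Hom(Q,-)$, although $U$ satisfies (ii).
\end{Example}

\end{document}
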